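\documentclass[12pt]{article}

\usepackage{amssymb,latexsym}
\usepackage[centertags]{amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{Sharp constants in the coarse equidistribution of the argument
of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Main results}

How unevenly can the argument of an entire function be distributed in
large discs? For a non-constant entire function $f$ and a sector
$S=\{w\ne0\colon \theta_1<\arg w<\theta_2\}$ of opening
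$\alpha=\theta_2-\theta_1\le2\pi$, put
\[
A(r,S,f)=\frac{\A(f^{-1}S\cap r\D)}{\pi r^2}\,,\qquad
a(r,f)=\inf_S\,\frac{2\pi}{\alpha}\,A(r,S,f)\,,
\]
where the infimum is over all sectors of all openings. Thus
$0\le a(r,f)\le1$, and the value $1$ means exact equidistribution in
$r\D$. Let
\[
\kappa(\rho)=\inf\Bigl\{\limsup_{r\to\infty}a(r,f)\colon
f \text{ has order }\rho\Bigr\}\,.
\]
Nazarov and Sodin \cite{NS}, continuing their work with Polterovich
\cite{NPS}, proved that $\kappa(\rho)>0$, and that
$\kappa(\rho)\ge c/\rho$ for large $\rho$ with an unspecified $c>0$.
They conjectured that $\kappa(\rho)\to1$ as $\rho\to0$. We know of no
later improvement. Here we compute $\kappa(\rho)$ for $\rho\ge1$, prove
the conjecture with the exact rate, and solve the logarithmically
averaged problem for every $\rho$. Set
\[
\kappa_0(\rho)=\begin{cases}1-\rho/2, & 0\le\rho\le1,\\
1/(2\rho), & \rho\ge1.\end{cases}
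\]

\begin{thm}\label{thm1}
Let $f$ be an entire function of finite lower order $\rho\ge0$, and let
$\eps>0$. Then there are arbitrarily large $r$ for which all sectors
$S$ satisfy
\[
A(r,S,f)\ge\bigl(\kappa_0(\rho)-\eps\bigr)\frac{\alpha}{2\pi}\,.
\]
For $\rho\ge1$ the constant is best possible, even for one fixed
opening $\alpha<2\pi$, and $\kappa(\rho)=1/(2\rho)$.
\end{thm}

The same bound holds on average over the radii. In this form it is
sharp in the whole range.

\begin{thm}\label{thm2}
If $f$ has finite order $\rho\ge0$, then
\begin{equation}\label{eq.mean}
\liminf_{R\to\infty}\frac1{\log R}\int_1^R a(r,f)\,\frac{dr}r
\ge\kappa_0(\rho)\,.
\end{equation}
If $f$ has finite lower order $\rho$, this holds with the upper limit.
For all $\rho>0$ and $\eps>0$ there is a function of order and lower
order $\rho$ for which the upper limit is at most
$\kappa_0(\rho)+\eps$.
\end{thm}

For $\rho=0$ we get $a(r,f)\to1$ along a set of logarithmic density
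one. This strengthens the theorem of \cite{NS} on functions of order
zero, where the error is not proportional to $\alpha$ and only a
sequence of radii is obtained.

The Carleman--Tsuji estimate \cite[Theorem III.68]{T} for the angular
size of $\{|f|>1\}$ suggests the formula
$\kappa(\rho)=\min(1,1/(2\rho))$. It turns out to be false for small
orders.

\begin{thm}\label{thm3}
As $\rho\to0$,
\[
\kappa(\rho)=1-\bigl(c_0+o(1)\bigr)\rho^2\,,\qquad
c_0=\max_{t>0}\frac{t^2}{16(e^t-1)}=0.0404\ldots\,,
\]
and the lower bound is valid for all functions of lower order $\rho$.
Moreover, there is $\rho_1>\frac12$ such that
$\kappa(\rho)<\min(1,1/(2\rho))$ for $0<\rho<\rho_1$.
\end{thm}

We do not find the exact value of $\kappa(\rho)$ for $0<\rho<1$. In that
range our results give
$1-\rho/2\le\kappa(\rho)\le\min(1,1/(2\rho))$, and these bounds differ
by a factor of at most $4/3$.

The proofs use subharmonic limits of $\log|f|$, in the manner of
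Azarin's theory \cite{Az}. We show that $\arg f$ is equidistributed
wherever the gradient of the limit does not vanish. The limit may be
flat at many different heights, so an estimate for a single level set
is not enough. We bound the whole flat set by duality with functions of
positive real part that are analytic off it. These are built from the
exponential transform of Carey and Pincus \cite{CP} (see also
\cite{GP}) and from the Ahlfors--Beurling inequality \cite{AB}. The
examples for $\rho<1$ are Fryntov's product from \cite{NS} and a
$\db$-construction. Eremenko and Zhang \cite{EZ} recently used analytic
capacity and weighted $\db$-estimates in a related construction, of
functions of order less than $\frac12$ for which $0$ is a deficient
value of $f'/f$.

\medskip\par\noindent{\sc Organization of the paper.} Section~2 defines
a characteristic $\Lambda(E)$ of plane sets, states the main lemma, and
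derives the lower bounds of Theorems~\ref{thm1} and~\ref{thm2}. The
main lemma is proved in Section~3, and the lower bound of
Theorem~\ref{thm3} in Section~4. All upper bounds are in Section~5.

\medskip\par\noindent{\sc Convention.} All sets are measurable. Double
integrals are taken with respect to area unless stated otherwise. The
letters $C,C_1,\dots$ denote positive constants, which are numerical in
Sections~2--4. We write $K_L=\{1<|z|<e^L\}$ and
$\ell(E)=\iint_E|z|^{-2}$.

\section{A characteristic of sets and the main lemma}

Let $E$ be bounded and bounded away from the origin. Call $h$
{\em admissible} for $E$ if it is continuous on the Riemann sphere,
belongs to $W^{1,2}_{\rm loc}(\C)$, and
\[
\re h\ge0,\qquad \db h=0\ \text{ a.e. outside }E,\qquad
h(0)>0,\qquad h(\infty)=1\,.
\]
Put $\Lambda(E)=\sup\log h(0)$, the supremum being over admissible $h$.
Clearly $\Lambda(E)\ge0$, and $\Lambda$ increases with $E$. We need
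three further properties.

\medskip\par\noindent 1. {\em We have $\Lambda(E)\ge\ell(E)/\pi$.}
Consider
\begin{equation}\label{eq.g}
g_E(z)=\frac1\pi\iint_E\frac{d\A(\zeta)}{\bar\zeta\,(\zeta-z)}\,.
\end{equation}
This is the Cauchy transform of a bounded function supported by $E$. So
it is continuous on the sphere, lies in $W^{1,2}_{\rm loc}$, and
$\db g_E=0$ a.e. outside $E$. Also $g_E(0)=\ell(E)/\pi$ and
$g_E(\infty)=0$. Hence $e^{g_E}$ is admissible provided that
$|\im g_E|\le\pi/2$.

This last bound is known in the theory of the exponential transform
(cf.\ \cite{Cl}), and here is a proof. The substitution
$\zeta\mapsto z\zeta$ reduces it to $z=1$. The imaginary part of the
kernel is then $-\im\zeta\,|\zeta|^{-2}|\zeta-1|^{-2}$. Up to sign, this
is the Jacobian of $\zeta\mapsto(\arg\zeta,\arg(\zeta-1))$, which maps
the upper half-plane bijectively onto a triangle of area $\pi^2/2$.
Thus the positive and the negative part each have integral $\pi^2/2$
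over $\C$.

\medskip\par\noindent 2. {\em If $\psi\colon\C\to\C$ is quasiconformal,
$\psi(0)=0$, and $\db\psi=0$ a.e. outside $E$, then
$\Lambda(E)\ge\Lambda(\psi E)$.} Quasiconformal changes of variable
preserve null sets and the class $W^{1,2}_{\rm loc}$, and obey the chain
rule \cite[Chapter~3]{AIM}. So $h\circ\psi$ is admissible for $E$
whenever $h$ is admissible for $\psi E$.

\medskip\par\noindent 3. {\em If $E\subset K_L$ and $\Lambda(E)<\infty$,
then}
\begin{equation}\label{eq.area}
1-\frac{\ell(E)}{2\pi L}\ge\kappa_0\Bigl(\frac{\Lambda(E)}L\Bigr)\,.
\end{equation}
Write $p=\ell(E)/(2\pi L)$ and $q=1-p$. For $p\le\frac12$ this is
property~1. For $\frac12<p<1$ we must show that $\Lambda(E)\ge L/(2q)$.
Applied to subsets of $E$, that bound also rules out $p=1$.

We deform the plane so as to increase $\ell(E)$. The computation is of
the kind used for Hashin--Shtrikman bounds in two-phase conductivity.
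Let $t=p-q\in(0,1)$. By the measurable Riemann mapping theorem
\cite[Chapter~5]{AIM}, there is a quasiconformal $\psi\colon\C\to\C$
with
\[
\db\psi=t\,\frac z{\bar z}\,\one_E\,\partial\psi\,,\qquad\psi(0)=0\,.
\]
It is conformal near $0$ and $\infty$, so $G=\log(\psi(z)/z)$ is a
continuous $W^{1,2}$ function on the sphere. Pass to the coordinate
$w=\log z=x+iy$ on the cylinder, and put $W=1+G_w=(\log\psi)_w$. Then
$G_{\bar w}=t\one_EW$. Denote by $\langle\cdot\rangle$ the average over
the part $0<x<L$ of the cylinder, so that $\langle\one_E\rangle=p$. Set
\[
P=\re\langle\one_EW\rangle\,,\qquad
J=(1-t^2)\langle\one_E|W|^2\rangle=\frac{\ell(\psi E)}{2\pi L}\,.
\]

Since $G_w-G_{\bar w}=-iG_y$ has average zero,
$\re\langle W\rangle=1+tP$. The Jacobian $|G_w|^2-|G_{\bar w}|^2$ has
integral zero over the whole cylinder, whence
$\langle|W-1|^2\rangle\le t^2\langle\one_E|W|^2\rangle$. Together these
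give
\[
\langle(1-\one_E)|W|^2\rangle+J\le1+2tP\,.
\]
As $1-t=2q$ and $1+t=2p$, the Cauchy--Schwarz inequality yields
\[
\langle(1-\one_E)|W|^2\rangle\ge\frac{(1-2qP)^2}q\,,\qquad J\ge4qP^2\,.
\]
Inserting these bounds and writing $s=2qP$, we arrive at
$(2s-1)(s-p)\le0$. Since $p>\frac12$, this forces $s\ge\frac12$, and so
$J\ge s^2/q\ge1/(4q)$. By properties 1 and~2,
$\Lambda(E)\ge2LJ\ge L/(2q)$, as required.

\medskip
Now let $f$ be transcendental. The function $b(x)=\log M(e^x,f)$ is
convex, and its right derivative $N(x)$ is positive and increases to
infinity. For fixed $L\ge2$ define
\[
\gamma(x)=\log\frac{N(x+L+2)}{N(x-4)}\ge0\,.
\]
We have $\int_0^X\gamma\le(L+6)\log N(X+L+2)+O(1)$, and
$N(x)\le b(x+1)$ for large $x$. Therefore
\begin{equation}\label{eq.gamma}
\limsup_{X\to\infty}\frac1X\int_0^X\gamma(x)\,dx\le(L+6)\rho
\end{equation}
if $f$ has order $\rho$. If $f$ has lower order $\rho$, the same holds
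with the lower limit. For $E\subset K_L$ we put
\[
m_E(r)=1+\pi^{-1}\A(E\cap r\D)\,.
\]

\begin{lemma}[Main lemma]\label{lemma_main}
Suppose that $x_n\to\infty$ and $\gamma(x_n)\to\gamma<\infty$. Then,
after passing to a subsequence, one can find a set $E\subset K_L$ such
that
\begin{equation}\label{eq.main1}
\liminf_{n\to\infty}a(re^{x_n},f)\ge1-\frac{m_E(r)}{r^2}\,,\qquad
1\le r\le e^L,
\end{equation}
and
\begin{equation}\label{eq.main2}
\Lambda(E)\le\gamma+C_1\log L\,.
\end{equation}
\end{lemma}

\medskip\par\noindent{\em Proof of the lower bounds in
Theorems~\ref{thm1} and~\ref{thm2}:} It suffices to treat
Theorem~\ref{thm2}. If $f$ is a polynomial of degree $d$, then
$\partial_\theta\arg f(re^{i\theta})=d+O(1/r)$, and hence $a(r,f)\to1$.
So let $f$ be transcendental, and fix $L\ge2$. We claim that for all
large $x$
\begin{equation}\label{eq.block}
\int_x^{x+L}a(e^t,f)\,dt\ge
L\kappa_0\Bigl(\frac{\gamma(x)}L\Bigr)-(C_1+1)\log L\,.
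\end{equation}
Suppose this fails along $x_n\to\infty$. The right-hand side is then
positive, so $\gamma(x_n)$ is bounded, and we may assume that
$\gamma(x_n)\to\gamma$. Take $E$ from the main lemma. Since
$\int_1^\infty m_E(r)r^{-3}dr=\frac12+\ell(E)/(2\pi)$, Fatou's lemma and
\eqref{eq.area} give
\[
\liminf_{n\to\infty}\int_{x_n}^{x_n+L}a(e^t,f)\,dt
\ge L-\frac{\ell(E)}{2\pi}-\frac12
\ge L\kappa_0\Bigl(\frac{\Lambda(E)}L\Bigr)-\frac12\,.
\]
The function $\kappa_0$ is decreasing and $|\kappa_0'|\le\frac12$. By
\eqref{eq.main2}, the last expression is at least
$L\kappa_0(\gamma/L)-\frac12C_1\log L-\frac12$. This contradicts the
choice of $x_n$.

Now average \eqref{eq.block} over $0\le x\le X$. Since $\kappa_0$ is
convex,
\[
\frac1X\int_0^Xa(e^t,f)\,dt\ge
\kappa_0\Bigl(\frac1{LX}\int_0^X\gamma\Bigr)
-(C_1+1)\frac{\log L}L-o(1)\,.
\]
Let $X\to\infty$, using \eqref{eq.gamma} or its version for the lower
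order, and then let $L\to\infty$. \hfill$\Box$

\section{Proof of the main lemma}

We first relate the distribution of the argument to the gradient of a
limit function. The openings of the sectors are allowed to tend to
zero.

\begin{claim}\label{claimA}
Let $f_n$ be non-constant entire functions, let $b_n$ be real, and let
$N_n\to+\infty$. Suppose that $u_n=(\log|f_n|-b_n)/N_n$ converges to $u$
in $W^{1,1}_{\rm loc}(V)$, where $V$ is a bounded open set. Then, for
any sectors $S_n$ of openings $\alpha_n$,
\[
\liminf_{n\to\infty}\frac{2\pi}{\alpha_n}\A(f_n^{-1}S_n\cap V)
\ge\A\{z\in V\colon\nabla u(z)\ne0\}\,.
\]
\end{claim}

\par\noindent{\em Proof:} Put
$\chi_n=(2\pi/\alpha_n)\one_{f_n^{-1}S_n}$. We may assume that the lower
limit is a finite limit, and that $\chi_n\,d\A$ converges weakly in $V$
to a measure $\nu$. Then $\nu(V)$ does not exceed that limit. So it is
enough to show that the lower density of $\nu$ is at least $1$ at almost
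every point where $\nabla u\ne0$.

The function $(2\pi/\alpha_n)\one_{S_n}(e^{i\theta})-1$ has mean zero,
so it has a $2\pi$-periodic primitive $\Phi_n$ with $|\Phi_n|\le2\pi$.
Away from the zeroes of $f_n$, the function $\phi_n=\Phi_n(\arg f_n)$ is
single-valued and locally Lipschitz. By the Cauchy--Riemann equations,
\[
(\chi_n-1)\nabla u_n=N_n^{-1}(\partial_y\phi_n,-\partial_x\phi_n)
\quad\text{a.e.}
\]
Consequently, if $Z$ is a smooth vector field with compact support in
$V\setminus f_n^{-1}(0)$, then
\begin{equation}\label{eq.curl}
\Bigl|\iint(\chi_n-1)\,Z\cdot\nabla u_n\Bigr|
\le\frac{2\pi}{N_n}\iint|\operatorname{curl}Z|\,.
\end{equation}

Fix a smooth function $\tau$ on the line such that $0\le\tau'\le1$,
$\tau'=1$ on $[-1,1]$, $\tau=0$ on $(-\infty,-2]$, and $\tau$ is
constant on $[2,\infty)$. Take a unit vector $\mathbf e$ and a
non-negative $\eta\in C_0^\infty(V)$. The field
$Z=\nabla(\eta\,\tau(u_n))$ has zero curl, and $u_n$ is harmonic near
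its support. So \eqref{eq.curl} gives
$\iint\chi_nZ\cdot\nabla u_n=\iint Z\cdot\nabla u_n=0$, that is,
\[
\iint\chi_n\,\eta\,\tau'(u_n)|\nabla u_n|^2
=-\iint\chi_n\,\tau(u_n)\,\nabla\eta\cdot\nabla u_n\,.
\]
Multiply the inequality
$1\ge\tau'(u_n)(2\mathbf e\cdot\nabla u_n-|\nabla u_n|^2)$ by
$\chi_n\eta$ and integrate. We obtain
\[
\iint\chi_n\eta\ge\iint\chi_n\,Z_n\cdot\nabla u_n\,,\qquad
Z_n=2\eta\,\tau'(u_n)\,\mathbf e+\tau(u_n)\nabla\eta\,.
\]
The integrals $\iint|\operatorname{curl}Z_n|$ are bounded, since
$\nabla u_n$ is bounded in $L^1_{\rm loc}$. By \eqref{eq.curl}, removing
$\chi_n$ from the right-hand side changes it by $o(1)$. The fields $Z_n$
are uniformly bounded and converge in measure. Hence
\begin{equation}\label{eq.nu}
\int\eta\,d\nu\ge
\iint\bigl(2\eta\,\tau'(u)\,\mathbf e+\tau(u)\nabla\eta\bigr)\cdot\nabla u\,.
\end{equation}

Almost every $z_0$ with $\nabla u(z_0)\ne0$ has the following property
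\cite[Section~6.1]{EG}: as $\delta\to0$,
\[
\frac{u(z_0+\delta z)-u(z_0)}{\delta|\nabla u(z_0)|}\to\mathbf e\cdot z
\quad\text{in }W^{1,1}(\D)\,,\qquad
\mathbf e=\frac{\nabla u(z_0)}{|\nabla u(z_0)|}\,.
\]
For fixed $\delta$, apply \eqref{eq.nu} in $\D$ to the functions
$f_n(z_0+\delta z)$, with $b_n+N_nu(z_0)$ and
$N_n\delta|\nabla u(z_0)|$ in place of $b_n$ and $N_n$. Then let
$\delta\to0$. For every non-negative $\eta\in C_0^\infty(\D)$ we get
\[
\liminf_{\delta\to0}\frac1{\delta^2}
\int\eta\Bigl(\frac{z-z_0}\delta\Bigr)d\nu(z)
\ge\iint\bigl(2\eta+\tau(\mathbf e\cdot z)\,\mathbf e\cdot\nabla\eta\bigr)
=\iint\eta\,.
\]
Letting $\eta$ increase to $\one_\D$ gives the required density bound.
\hfill$\Box$

\medskip
Now we construct $E$. Put
\[
u_n(z)=\frac{\log|f(e^{x_n}z)|-b(x_n-4)}{N(x_n-4)}\,.
\]
By the convexity of $b$,
\[
\max_{|z|\le e^{-4}}u_n=0\,,\qquad\max_{|z|=e^{-3}}u_n\ge1\,,\qquad
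\max_{|z|\le e^{L+2}}u_n\le(L+6)e^{\gamma(x_n)}\,.
\]
We use the following compactness theorem
\cite[Theorems 3.2.12 and 3.2.13]{H1}. If subharmonic functions $u_n$ in
a domain are locally uniformly bounded above and do not tend to
$-\infty$ locally uniformly, then a subsequence converges in
$W^{1,1}_{\rm loc}$ to a subharmonic function $u$. Along this
subsequence, $\limsup\max_Ku_n\le\max_Ku$ for compact sets $K$.

Let $u$ be such a limit in $e^{L+2}\D$, and set
\[
E=\{z\in K_L\colon\nabla u(z)=0\}\,.
\]
Apply Claim~\ref{claimA} with $V=r\D$ and with sectors that nearly
attain the infimum defining $a(re^{x_n},f)$. This gives
\eqref{eq.main1}.

To prove \eqref{eq.main2}, consider $v=\max(u,0)$. It is subharmonic and
$0\le v\le(L+6)e^\gamma$, so $v\in W^{1,2}_{\rm loc}$. Its gradient
vanishes a.e. on $E$. Let $\mu=\Delta v/(2\pi)$. Since
$\max_{|z|=e^{-3}}v\ge1$, the Poisson inequality shows that the mean of
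$v$ over $\{|z|=e^{-2}\}$ is at least $(e-1)/(e+1)$. Since $v=0$ in
$e^{-4}\D$, Jensen's formula bounds this mean by $2\mu(e^{-2}\D)$. Thus
$\mu(e^{-2}\D)\ge\frac15$.

Let $h$ be admissible for $E$. Take $\varphi(z)=\varphi_0(e^{-L}z)$,
where $\varphi_0\in C_0^\infty(4\D)$ is a fixed non-negative function
equal to $1$ on $2\D$. We may test the equation
$\db\partial v=\frac\pi2\mu$ against $h\varphi$, because its
mollifications converge both uniformly and in $W^{1,2}$. Since
$\partial v\cdot\db h=0$ a.e.,
\[
\frac\pi2\int h\varphi\,d\mu=-\iint\partial v\cdot h\,\db\varphi
=\iint v\,\partial(h\,\db\varphi)\,.
\]
The function $h$ is analytic for $|z|<1$ and for $|z|>e^L$, and
$\re h\ge0$. By Harnack's inequality, $\re h\ge h(0)/3$ on $e^{-2}\D$.
Similarly, as $h(\infty)=1$, we have $|h|\le C$ and $|h'|\le Ce^{-L}$ for
$|z|\ge2e^L$. So the real part of the left-hand side is at least
$\pi h(0)/30$, while the modulus of the right-hand side is at most
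$C\sup v$. Therefore $h(0)\le C(L+6)e^\gamma$, which proves
\eqref{eq.main2}. \hfill$\Box$

\section{Functions of small order}

Property~1 is wasteful for small sets, for which $\Lambda$ is at least
of the order of $\sqrt{\ell(E)}$. The next lemma adds up such
contributions over many scales.

\begin{lemma}\label{lemma_small}
For every $\eps\in(0,1)$ there is $\delta_0>0$ with the following
property. If $0<\delta<\delta_0$, $E\subset K_L$, and
$m_E(r)\ge\delta r^2$ for $1\le r\le e^L$, then
\[
\Lambda(E)\ge(1-\eps)\sqrt{\delta/c_0}\,
\bigl(L+\tfrac12\log\delta\bigr)\,.
\]
\end{lemma}

\par\noindent{\em Proof:} We may assume that $2L+\log\delta>0$. Fix
$\eta\in(0,\frac12)$ with $(1-\eta)^3e^{-\eta}\ge1-\eps$. Below,
$\delta$ is small in terms of $\eta$ only.

First, we split $E$ into separated pieces. The measure
$\sigma=d\log m_E(e^x)$ on $[0,L]$ has mass at least $2L+\log\delta$.
Consider the intervals
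\[
I_j=[x_0+j\eta,\ x_0+(j+1)\eta-\eta^2]\cap[0,L]\,,\qquad j\in\Z\,.
\]
Averaging over $x_0\in[0,\eta)$, we find $x_0$ for which
$\sum_j\sigma(I_j)\ge(1-\eta)(2L+\log\delta)$. Let
$E_j=\{z\in E\colon\log|z|\in I_j\}$ and $A_j=\ell(E_j)/\pi\le1$. The
hypothesis on $m_E$, used at the left end of $I_j$, gives
$\sigma(I_j)\le\log(1+e^{2\eta}A_j/\delta)$. The definition of $c_0$
says that $\log(1+y)\le4\sqrt{c_0y}$ for $y\ge0$. Hence
\begin{equation}\label{eq.sigma}
\sigma(I_j)\le4e^\eta\sqrt{c_0A_j/\delta}\,.
\end{equation}
Whenever $A_j>\sqrt\delta$, replace $E_j$ by a subset for which
$A_j=\sqrt\delta$. Inequality \eqref{eq.sigma} survives, since
$\sigma(I_j)\le\log(1+e/\delta)\le4\sqrt{c_0}\,\delta^{-1/4}$. Discard
the indices with $A_j=0$. We now have $0<A_j\le\sqrt\delta$ and
\begin{equation}\label{eq.sum}
2\sum_j\sqrt{A_j}\ge(1-\eta)e^{-\eta}\sqrt{\delta/c_0}\,
\bigl(L+\tfrac12\log\delta\bigr)\,.
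\end{equation}

Next, we attach a function to each piece. Let $g_j=g_{E_j}$ be as in
\eqref{eq.g}. For $z=e^w$,
\[
g_j(z)=\frac1\pi\iint_F\frac{d\A(\omega)}{1-e^{w-\omega}}\,,\qquad
F=\{\omega\colon e^\omega\in E_j,\ |\im(\omega-w)|<\pi\}\,,
\]
and $\A(F)=\pi A_j$. In this strip the kernel differs from
$1/(\omega-w)$ by a bounded function. The Ahlfors--Beurling inequality
\cite{AB} states that
$\bigl|\iint_F(\omega-w)^{-1}d\A(\omega)\bigr|\le\sqrt{\pi\A(F)}$ for
every set $F$ of finite area. Thus $|g_j|\le\sqrt{A_j}+C_2A_j$
everywhere. Put
\[
\varphi_j=\frac{g_j}{\sqrt{A_j}+2C_2A_j}\,,\qquad
H_j=\log\frac{1+\varphi_j}{1-\varphi_j}\,.
\]
Then $\sup|\varphi_j|<1$, $|\im H_j|<\pi/2$, $H_j(\infty)=0$, and
\[
H_j(0)\ge2\varphi_j(0)\ge2(1-\eta)\sqrt{A_j}\,.
\]

Finally, we check that the pieces hardly interact. Fix $z\ne0$ and let
$d_j=\operatorname{dist}(\log|z|,I_j)$. All indices, with at most one
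exception, satisfy $d_j\ge\eta^2/2$. For these, the kernel
$1/(1-e^{w-\omega})$ is within $1/(e^{d_j}-1)$ of $0$ or of $1$. It
follows that $|\varphi_j(z)|\le\frac12$ and
\[
|\im H_j(z)|\le3|\im\varphi_j(z)|\le\frac{3\delta^{1/4}}{e^{d_j}-1}\,.
\]
The sum of these bounds is at most $\delta^{1/4}$ times a constant
depending only on $\eta$. So $(1-\eta)|\im\sum_jH_j|\le\pi/2$, and
$h=\exp\bigl((1-\eta)\sum_jH_j\bigr)$ is admissible for $E$. Since
$\log h(0)\ge2(1-\eta)^2\sum_j\sqrt{A_j}$, the lemma follows from
\eqref{eq.sum}. \hfill$\Box$

\medskip\par\noindent{\em Proof of the lower bound in
Theorem~\ref{thm3}:} Fix $\eps\in(0,1)$. Let $\rho>0$ be so small that
$\delta=(1-\eps)^{-3}c_0\rho^2<\delta_0$. Suppose that $f$ has lower
order $\rho$ and $\limsup a(r,f)\le1-\delta$. For each $L\ge2$, the
lower order version of \eqref{eq.gamma} provides $x_n\to\infty$ with
$\lim\gamma(x_n)\le(L+6)\rho$. By \eqref{eq.main1}, the set $E$ from the
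main lemma satisfies $m_E(r)\ge\delta r^2$ on $[1,e^L]$. Hence
\[
(1-\eps)\sqrt{\delta/c_0}\,\bigl(L+\tfrac12\log\delta\bigr)
\le\Lambda(E)\le(L+6)\rho+C_1\log L\,.
\]
Letting $L\to\infty$, we get $(1-\eps)^{-1/2}\rho\le\rho$, which is
absurd. \hfill$\Box$

\section{Examples}

Suppose that $\arg f(z)\to0$ as $z\to\infty$ within a set $Y$. Using the
sectors $\{\delta<\arg w<2\pi-\delta\}$ with small $\delta$, we see that
\begin{equation}\label{eq.Y}
a(r,f)\le1-\frac{\A(Y\cap r\D)}{\pi r^2}+o(1)\,,\qquad r\to\infty\,.
\end{equation}

\medskip\par\noindent 1. {\em The Mittag-Leffler function.} Let
$\rho>\frac12$ and $f(z)=1+\sum_{n\ge0}z^n/\Gamma(1+n/\rho)$. Its order
and lower order equal $\rho$. By the classical asymptotics,
$f(z)=\rho e^{z^\rho}+O(1)$ for $|\arg z|\le\pi/(2\rho)$, and
$f(z)\to1$ uniformly in closed subangles of the complementary angle. So
$r^{-\rho}\log|f(rz)|\to\re z^\rho$ locally uniformly in
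$V=\{z\in\D\setminus\{0\}\colon|\arg z|<\pi/(2\rho)\}$.

Let $S$ be a sector whose closure does not contain $1$. Apply
Claim~\ref{claimA} to $S$ and to the complementary sector. It shows that
$\{z\colon f(rz)\in S\}$ occupies asymptotically the fraction
$\alpha/(2\pi)$ of $V$. The rest of $\D$ contributes $o(1)$. Thus
\[
\lim_{r\to\infty}A(r,S,f)=\frac1{2\rho}\cdot\frac\alpha{2\pi}\,.
\]
This finishes Theorem~\ref{thm1}, and Theorem~\ref{thm2} for $\rho\ge1$.
It also gives $\kappa(\rho)\le1/(2\rho)$ for $\rho>\frac12$.

\medskip\par\noindent 2. {\em Fryntov's product.} Let $0<\rho<1$,
$T\ge2$, and
\[
f=1+\Pi\,,\qquad
\Pi(z)=\prod_{k\ge1}\Bigl(1-\frac z{T^k}\Bigr)^{[T^{k\rho}]}.
\]
The counting function of the zeroes of $\Pi$ is comparable to $r^\rho$,
so $f$ has order and lower order $\rho$. For $|\zeta|\le2$,
\[
\log|\Pi(T^k\zeta)|\le[T^{k\rho}]\log|1-\zeta|
+T^{k\rho}(s_1+s_2|\zeta|)\,,
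\]
where $s_1=\sum_{j\ge1}T^{-j\rho}\log(1+2T^j)$ and
$s_2=\sum_{j\ge1}T^{j(\rho-1)}$. So \eqref{eq.Y} applies to
$Y=\bigcup_{k\ge1}T^kB$ whenever $B\subset2\D$ is a compact set on which
\begin{equation}\label{eq.B}
\log|1-\zeta|+s_1+s_2|\zeta|<0\,.
\end{equation}

Take first $T=2$ and $B=\{|\zeta-1|\le\delta\}$. Condition \eqref{eq.B}
holds for a small $\delta$, which can be chosen independently of $\rho$
on compact subsets of $(0,1)$. Then $\kappa(\rho)\le1-\delta^2/16$. So
$\kappa(\rho)<1$ on $(0,1)$, and $\kappa(\rho)<1/(2\rho)$ for $\rho$
slightly larger than $\frac12$. This is the last assertion of
Theorem~\ref{thm3}.

Next, fix $\delta\in(0,\rho)$ and take
\[
B=\{T^{\delta-\rho}\le|\zeta|\le\delta,\
|\arg\zeta|\le\tfrac\pi2-\delta\}\,.
\]
On $B$ we have
$\log|1-\zeta|\le-\re\zeta+|\zeta|^2/2\le-\delta|\zeta|/3$. Since
$s_1=O(T^{-\rho}\log T)$ and $s_2=O(T^{\rho-1})$, condition
\eqref{eq.B} holds for large $T$. The sets $T^kB$ are disjoint.
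Integrating \eqref{eq.Y}, we find that the upper limit of the means in
\eqref{eq.mean} is at most
\[
1-\frac{\ell(B)}{2\pi\log T}
=1-\frac{\pi-2\delta}{2\pi}
\Bigl(\rho-\delta+\frac{\log\delta}{\log T}\Bigr)\,.
\]
This tends to $1-\rho/2$ when $T\to\infty$ and then $\delta\to0$.
Theorem~\ref{thm2} is proved.

\medskip\par\noindent 3. {\em Nearly extremal functions of small order.}
Fix $0<s'<s<\frac12$. Let $\mu$ be the probability measure
$(1+\cos\theta)\,d\theta/(2\pi)$ on the circle
$\omega=2s^2e^{i\theta}$, and let
\[
v_0(w)=\re w+\int\log|w-\omega|\,d\mu(\omega)\,.
\]
This function is continuous and subharmonic. For $r\ge2s^2$,
\[
v_0(re^{i\theta})=\log r+(r-s^2/r)\cos\theta\,.
\]
Since $s>2s^2$, it equals $\log s$ on $\{|w|=s\}$, and by the maximum
principle it is strictly smaller inside.

Let $t_0$ be the point where the maximum defining $c_0$ is attained. Put
$T=e^{t_0/2}$ and, for small $\rho>0$, $\eps=\rho\log T$. Define
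\[
v(z)=\sum_{k\in\Z}T^{k\rho}\int
\log\Bigl|1-\frac z{T^k(1+\eps\omega)}\Bigr|\,d\mu(\omega)\,.
\]
The series converges locally uniformly. Its sum is continuous and
subharmonic, and $v(Tz)=T^\rho v(z)$.

We examine $v$ in the disc $|z-1|\le\eps$ as $\rho\to0$. The terms with
$k\ne0$ are harmonic there, and the operator $2\partial$ applied to
their sum gives
\[
\sum_{k\ne0}T^{k\rho}\int\frac{d\mu(\omega)}{z-T^k(1+\eps\omega)}
=\frac1z\sum_{k<0}T^{k\rho}+O(1)=\frac1\eps+O(1)\,.
\]
Hence $v(1+\eps w)=v_0(w)+c(\rho)+O(\eps)$ for $|w|\le1$, with a constant
$c(\rho)$. Moreover, $c(\rho)\to+\infty$: at $z=1$ the terms with $k<0$
contribute a quantity comparable to $\rho^{-2}$, and the others
$O(\log(1/\rho))$. So for every sufficiently small $\rho$, which we now
fix, there is $c>0$ such that
\[
v<c\ \text{ on }B=\{|z-1|\le s'\eps\}\,,\qquad
v>c\ \text{ on }\{|z-1|=s\eps\}\,.
\]
By continuity, we can choose $\delta>0$ and a smooth $\chi$ supported in
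$\{|z-1|<s\eps\}$ so that $\chi=1$ and $v\le c-\delta$ in a
neighbourhood of $B$, while $v\ge c+\delta$ on the support of $\db\chi$.
Put
\[
F(z)=\sum_{k\ge1}\chi(z/T^k)\exp(cT^{k\rho})\,.
\]
The terms have disjoint supports, and
$\iint|\db F|^2e^{-2v}\le C\sum_{k\ge1}\exp(-2\delta T^{k\rho})<\infty$.
As $v$ is subharmonic, H\"ormander's theorem \cite[Theorem 4.4.2]{H2}
gives a solution of $\db H=\db F$ with
\[
\iint|H|^2e^{-2v}(1+|z|^2)^{-2}\le\iint|\db F|^2e^{-2v}\,.
\]

The function $f=F-H$ is entire. Since $\iint|f|^2e^{-C|z|^\rho}<\infty$
for large $C$, its order is at most $\rho$. Near $T^kB$ the function $H$
is analytic, and the mean value inequality gives
$|H|\le CT^k\exp((c-\delta)T^{k\rho})$ on $T^kB$. Thus
\[
f(z)=(1+o(1))\exp(cT^{k\rho})\,,\qquad z\in T^kB,\quad k\to\infty\,.
\]
In particular, the order and the lower order of $f$ equal $\rho$, and
\eqref{eq.Y} applies to $Y=\bigcup_{k\ge1}T^kB$.

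If $T^k(1+\eps)\le r<T^{k+1}(1+\eps)$, then $r\D$ contains the disjoint
discs $TB,\dots,T^kB$. Summing their areas, we obtain
\[
1-\kappa(\rho)\ge\liminf_{r\to\infty}\frac{\A(Y\cap r\D)}{\pi r^2}
\ge\frac{(s'\eps)^2}{(T^2-1)(1+\eps)^2}
=\frac{(2s')^2\,c_0\,\rho^2}{(1+\eps)^2}\,.
\]
Letting $\rho\to0$ and then $s'\to\frac12$ completes the proof of
Theorem~\ref{thm3}. \hfill$\Box$

\end{document}
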